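\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\bo}{\mathbf}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Op}{\mathcal{O}_p}
\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF THE CHI-SQUARED LIMIT\\[2pt] FOR THE SOBI TEST OF SIGNAL DIMENSION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent {\it Abstract:}
Virta and Nordhausen showed that a statistic for testing the number of white noise sources in second order source separation is asymptotically chi-squared. Most of their proof is spent on the limiting behaviour of a joint diagonalizer that is not identifiable. We replace this analysis with one deterministic inequality, obtained by viewing joint diagonalization as a least squares fit and comparing the fit with the truth. No consistency argument, estimating equations or grouping of tied sources is needed. The resulting proof is self-contained apart from the central limit theorem for $m$-dependent sequences, and it dispenses with the original symmetry and exchangeability conditions on the innovations.
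\end{quotation}

\section{Introduction}

Blind source separation reduces a multivariate time series to univariate ones that can be studied one at a time. In the second order source separation model, the $p$-variate observations are
\begin{equation}\label{eq:model}
\bo x_t = \bs\Omega \bo z_t, \quad t = 1, \ldots, T,
\end{equation}
where $\bs\Omega$ is an unknown invertible matrix and the components of the centered stationary series $\bo z_t$ are mutually uncorrelated. The first $d < p$ components are signals, the other $r = p - d$ are white noise, and the problem is to make inference on $d$.

A standard tool for this is second order blind identification (SOBI) \citep{Belouchrani1997}. Fix a finite non-empty set $\cT$ of positive integer lags and put
\[
\hat{\bo S}_\tau = \frac{1}{T-\tau}\sum_{t=1}^{T-\tau} (\bo x_t - \bar{\bo x})(\bo x_{t+\tau} - \bar{\bo x})^\top, \quad
\hat{\bo R}_\tau = \frac{\hat{\bo S}_\tau + \hat{\bo S}_\tau^\top}{2}, \quad
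\hat{\bo H}_\tau = \hat{\bo S}_0^{-1/2}\hat{\bo R}_\tau\hat{\bo S}_0^{-1/2}.
\]
Below, $\|\cdot\|$ is the Frobenius norm and $\diag(\cdot)$ sets the off-diagonal elements of a matrix to zero. Given symmetric matrices $\bo H_\tau$, $\tau \in \cT$, we call $\bo U = (\bo u_1, \ldots, \bo u_p)$ an \textit{ordered joint diagonalizer} if it maximizes
\begin{equation}\label{eq:g}
g(\bo U) = \sum_{\tau\in\cT} \|\diag(\bo U^\top \bo H_\tau \bo U)\|^2
\end{equation}
among orthogonal matrices and the numbers $\ell_k = \sum_{\tau\in\cT} (\bo u_k^\top \bo H_\tau \bo u_k)^2$ satisfy $\ell_1 \geq \cdots \geq \ell_p$. SOBI estimates the sources by $\hat{\bo U}^\top\hat{\bo S}_0^{-1/2}\bo x_t$, where $\hat{\bo U}$ is an ordered joint diagonalizer of the matrices $\hat{\bo H}_\tau$.

\citet{Matilainen2018} based bootstrap tests for $d$ on the last estimated sources, and \citet{VN} obtained an asymptotic test with a chi-squared null distribution. The difficulty in the latter result is that $\hat{\bo U}$ need not converge, since SOBI cannot tell apart two noise components, or two signals with equal autocovariances. Virta and Nordhausen therefore group the tied sources, characterize all population maximizers and prove consistency for this set. They then extract a rate from the estimating equations by inverting a Kronecker product system, and check that the ordering puts the noise last. The required limit theory of autocovariance matrices is taken from \citet{Miettinen2016}. \citet{Muehlmann2020} extend these arguments to spatial data. We know of no essentially different proof.

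Our proof looks only at the subspace spanned by the last $r$ columns of $\hat{\bo U}$, and bounds its error directly. The ingredients are known. Joint diagonalization is a least squares problem \citep{Wax1997}, equivalent to finding the nearest commuting matrices \citep[Theorem 2.3]{Bronstein2013}. Comparing the optimum with the truth is a standard device, used in source separation by \citet{Schell2023}, for example. We combine these with the minimum principle of \citet{Fan1949} and a gap estimate in the spirit of \citet{DavisKahan1970}. The contribution is the observation that this combination, Lemma~\ref{lem:subspace} below, does the work of all the steps listed above concerning $\hat{\bo U}$. The goal of reducing the statistic to the autocovariances of the true noise is that of \citet{VN}.

Section~\ref{sec:main} states the theorem, and Section~\ref{sec:theory} presents the two lemmas behind it. Section~\ref{sec:discussion} comments on the scope of the argument. Complete proofs are in Appendix~\ref{sec:proofs}.

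\section{Main result}\label{sec:main}

For $q \in \{0, \ldots, p-1\}$, let $\hat{\bo W}_q$ consist of the last $p-q$ columns of $\hat{\bo U}$. The statistic of \citet{VN} is
\[
\hat m_q = \frac{1}{|\cT|(p-q)^2}\sum_{\tau\in\cT} \|\hat{\bo W}_q^\top\hat{\bo H}_\tau\hat{\bo W}_q\|^2 .
\]
Any measurable choice of $\hat{\bo U}$ is allowed. The statistic may be defined arbitrarily when $\hat{\bo S}_0$ is singular, an event whose probability will be seen to vanish in the limit. The null hypothesis is
\[
H_{0q}: \text{ exactly $p-q$ sources are white noise, that is, $q = d$.}
\]
This is the sense in which the hypothesis is used in the derivations of \citet{VN}. Section~\ref{sec:discussion} shows that ``exactly'' cannot be weakened to ``at least''.

The first assumption makes every signal visible at the chosen lags, and the second specifies the class of processes.

\begin{assumption}\label{as:signal}
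Each of the $d$ signals has a non-zero autocovariance at some lag in $\cT$.
\end{assumption}

\begin{assumption}\label{as:linear}
We have $\bo z_t = \sum_{j \in \mathbb{Z}} \bs\Psi_j\bs\epsilon_{t-j}$, where the $\bs\epsilon_t$ are iid with mean zero, covariance matrix $\bo I_p$ and $\kappa = \E\|\bs\epsilon_t\|^4 < \infty$. The matrices $\bs\Psi_j$ are diagonal, $\sum_j \bs\Psi_j^2 = \bo I_p$ and $K = \sum_j\|\bs\Psi_j\| < \infty$. The last $r$ components of $\bo z_t$ equal those of $\bs\epsilon_t$.
\end{assumption}

\citet{VN} require in addition that the components of $\bs\epsilon_t$ be exchangeable and marginally symmetric. The following statement therefore contains their Proposition~1.

\begin{proposition}\label{prop:main}
If Assumptions \ref{as:signal} and \ref{as:linear} and the hypothesis $H_{0q}$ hold, then, as $T \to \infty$,
\[
T|\cT|(p-q)^2\,\hat m_q \rightsquigarrow \chi^2_{|\cT|(p-q)(p-q+1)/2}.
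\]
\end{proposition}

\section{Theoretical derivations}\label{sec:theory}

We may take $\bs\Omega = \bo I_p$. Indeed, if $\bo S$ is the sample covariance matrix of $\bo z_t$, then $\bo O = (\bs\Omega\bo S\bs\Omega^\top)^{-1/2}\bs\Omega\bo S^{1/2}$ is orthogonal, and passing from $\bo z_t$ to $\bs\Omega\bo z_t$ changes $\hat{\bo H}_\tau$ into $\bo O\hat{\bo H}_\tau\bo O^\top$. The ordered joint diagonalizers change from $\hat{\bo U}$ to $\bo O\hat{\bo U}$, which leaves $\hat m_q$ as it was.

Let $\bo P$ be the orthogonal projection onto the last $r$ coordinates. The autocovariance matrices $\bo D_\tau = \E(\bo z_t\bo z_{t+\tau}^\top) = \sum_j\bs\Psi_j\bs\Psi_{j+\tau}$ are diagonal, and $\bo D_0 = \bo I_p$. By the two assumptions there is a $\gamma > 0$ such that
\begin{equation}\label{eq:gap}
\bo D_\tau\bo P = \bo 0 \ \text{ for } \tau\in\cT, \qquad \sum_{\tau\in\cT}\bo D_\tau^2 \succeq \gamma(\bo I_p - \bo P),
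\end{equation}
where $\succeq$ is the positive semidefinite order. For a family $\bo A_\tau$, $\tau\in\cT$, of $p \times p$ matrices, we write $\bo A$ for the $|\cT|p\times p$ matrix obtained by stacking them vertically.

The first lemma says that the error in the estimated noise subspace is at most a constant times the error in the matrices being diagonalized. It involves no probability, and the perturbation need not be small.

\begin{lemma}\label{lem:subspace}
Let $\bo D_\tau$ be diagonal matrices satisfying \eqref{eq:gap} and let $\bo H_\tau$ be any symmetric matrices, $\tau\in\cT$. Let $\bo Q$ be the orthogonal projection onto the span of the last $r$ columns of an ordered joint diagonalizer of the $\bo H_\tau$. Then
\[
\|\bo Q - \bo P\|^2 \leq \frac{32}{\gamma}\,\|\bo H - \bo D\|^2 .
\]
\end{lemma}

The second lemma collects two classical facts on sample autocovariances, the latter familiar from portmanteau testing \citep{Hosking1980}. We include a direct proof.

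\begin{lemma}\label{lem:moments}
Under Assumption \ref{as:linear}, with $\bs\Omega = \bo I_p$, the following hold.
\begin{itemize}
\item[(i)] $\hat{\bo S}_\tau - \bo D_\tau = \Op(T^{-1/2})$ for $\tau\in\cT\cup\{0\}$.
\item[(ii)] The lower right $r\times r$ blocks of $\sqrt T\hat{\bo S}_\tau$, $\tau\in\cT$, converge jointly in distribution to matrices $\bo Z_\tau$ whose $|\cT|r^2$ elements are independent and standard normal.
\end{itemize}
\end{lemma}

Together the lemmas show that whitening and projecting onto the estimated noise subspace differs from applying $\bo P$ by $\Op(T^{-1/2})$. Since $\bo D_\tau\bo P = \bo 0$, the effect on the autocovariances is only $\Op(T^{-1})$, and Proposition~\ref{prop:main} follows.

\section{Discussion}\label{sec:discussion}

The proof avoids the original case analysis because it never asks whether the signals are separated from each other. Accordingly, it does not reproduce the finer description of the signal blocks of $\hat{\bo U}$ in \citet{VN}, which the test does not need.

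Exact maximization is not essential either. If $g(\bo U)$ is within $\eta$ of its maximum and the columns of $\bo U$ are ordered as before, the proof of Lemma~\ref{lem:subspace} goes through with $\delta^2 = \|\bo H - \bo D\|^2 + \eta$. Proposition~\ref{prop:main} thus holds for any numerical solution whose optimization error is $\Op(T^{-1})$.

Finally, the stated limit can fail when there are more than $p-q$ noise components. Take $p = 2$, $d = 0$, $q = 1$ and $\cT = \{1\}$, so that $T\hat m_1$ is the smaller squared eigenvalue of $\sqrt T\hat{\bo H}_1$. By Lemma~\ref{lem:moments} this matrix converges in distribution to $(\bo Z_1 + \bo Z_1^\top)/2$, whose eigenvalues are $a\pm\rho$ with independent $a\sim\mathcal N(0,1/2)$ and $\rho \geq 0$, $2\rho^2\sim\chi^2_2$. The limit $(|a|-\rho)^2$ of $T \hat m_1$ has mean $1/2 + 1 - 2\pi^{-1/2}(\sqrt\pi/2) = 1/2$, so it is not $\chi^2_1$.

\appendix

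\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:subspace}]
Let $\bo U$ be the ordered joint diagonalizer, put $\delta = \|\bo H - \bo D\|$ and define the fitted matrices $\bo C_\tau = \bo U\diag(\bo U^\top\bo H_\tau\bo U)\bo U^\top$. As $\bo U$ does at least as well as $\bo I_p$ in \eqref{eq:g},
\[
\|\bo H - \bo C\|^2 = \|\bo H\|^2 - g(\bo U) \leq \|\bo H\|^2 - g(\bo I_p) \leq \delta^2 .
\]
The last step holds because $\|\bo H\|^2 - g(\bo I_p)$ is the sum of the squared off-diagonal elements of the $\bo H_\tau$, and these are also elements of the $\bo H_\tau - \bo D_\tau$. Hence $\|\bo C - \bo D\| \leq 2\delta$.

Next, $\bo C^\top\bo C = \sum_k \ell_k\bo u_k\bo u_k^\top$, and so
\[
\|\bo C\bo Q\|^2 = \sum_{k > p-r}\ell_k \leq \sum_{k=1}^p \ell_k\|\bo P\bo u_k\|^2 = \|\bo C\bo P\|^2,
\]
since the $\ell_k$ are non-increasing and the weights $\|\bo P\bo u_k\|^2$ lie in $[0,1]$ and sum to $r$. Projections do not increase the norm and $\bo D\bo P = \bo 0$, whence
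\[
\|\bo D\bo Q\| \leq \|\bo C\bo Q\| + 2\delta \leq \|\bo C\bo P\| + 2\delta = \|(\bo C - \bo D)\bo P\| + 2\delta \leq 4\delta .
\]
On the other hand, \eqref{eq:gap} and $\tr\bo Q = \tr\bo P = r$ give
\[
\|\bo D\bo Q\|^2 = \tr(\bo D^\top\bo D\bo Q) \geq \gamma\{r - \tr(\bo P\bo Q)\} = \frac{\gamma}{2}\|\bo Q - \bo P\|^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
Write $\|\bo X\|_{L^2} = (\E\|\bo X\|^2)^{1/2}$ and $\bo Y_{t,h} = \bs\epsilon_t\bs\epsilon_{t+h}^\top - \E(\bs\epsilon_t\bs\epsilon_{t+h}^\top)$, so that $\|\bo Y_{t,h}\|_{L^2}^2\leq\kappa$. We use the following observation in both parts:
\begin{equation}\label{eq:uncorr}
\text{for $h, h' \neq 0$, $\bo Y_{s,h}$ and $\bo Y_{t,h'}$ are uncorrelated unless $\{s,s+h\} = \{t,t+h'\}$.}
\end{equation}
Indeed, if the sets differ, one of the four factors in a product of two elements is centered and independent of the other three.

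(i) For fixed $h$, the matrices $\bo Y_{t,h}$, $t \in \mathbb{Z}$, are uncorrelated, by \eqref{eq:uncorr} if $h\neq0$ and by independence if $h = 0$. An average of $n$ of them therefore has $L^2$-norm at most $\sqrt{\kappa/n}$. Put $n = T-\tau$ and $\bo M_\tau = n^{-1}\sum_{t=1}^n\bo z_t\bo z_{t+\tau}^\top$. The series defining $\bo z_t$ converges absolutely in $L^4$, so we may multiply out to get
\[
\bo M_\tau - \bo D_\tau = \sum_{j,k}\bs\Psi_j\Big(\frac1n\sum_{t=1}^n\bo Y_{t-j,\,\tau+j-k}\Big)\bs\Psi_k .
\]
By the triangle inequality, $\|\bo M_\tau - \bo D_\tau\|_{L^2}\leq K^2\sqrt{\kappa/n}$. In the same way, an average of $n$ consecutive $\bo z_t$ has $L^2$-norm at most $K\sqrt{p/n}$. Centering only adds three products of two such averages, so $\hat{\bo S}_\tau = \bo M_\tau + \Op(T^{-1})$, and (i) follows.

(ii) Let the vector $\bs\xi_t$ list the products $\epsilon_{t,a}\epsilon_{t+\tau,b}$ for $\tau\in\cT$ and $a,b>d$. The sequence $\bs\xi_t$ is centered, strictly stationary and $m$-dependent with $m = \max\cT$. As the lags are positive, \eqref{eq:uncorr} shows that products with different $(t,\tau)$ are uncorrelated. For equal $(t,\tau)$ the covariance is $\E(\epsilon_{t,a}\epsilon_{t,a'})\E(\epsilon_{t+\tau,b}\epsilon_{t+\tau,b'})$, which is one if $(a,b) = (a',b')$ and zero otherwise. Thus the $\bs\xi_t$ are uncorrelated and have identity covariance matrix.

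A centered, strictly stationary, $m$-dependent scalar sequence $X_t$ with finite variance and $v = \sum_{|h|\leq m}\E(X_0X_h) > 0$ satisfies $T^{-1/2}\sum_{t=1}^TX_t\rightsquigarrow\mathcal N(0,v)$ \citep[Theorem 6.4.2]{BD}. Applying this to linear combinations of the elements of $\bs\xi_t$ gives $T^{-1/2}\sum_{t=1}^T\bs\xi_t\rightsquigarrow\mathcal N(\bo 0,\bo I_{|\cT|r^2})$. The elements of this vector differ by $o_p(1)$ from those of the lower right blocks of $\sqrt T\bo M_\tau$, which omit $\tau$ terms and carry the factor $T/(T-\tau)\to1$. Since $\hat{\bo S}_\tau = \bo M_\tau + \Op(T^{-1})$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemma~\ref{lem:moments}(i), $\hat{\bo S}_0$ is invertible with probability tending to one. Applying the inequality $|s^{-1/2}-1|\leq|s-1|$, valid for $s\geq1/2$, to its eigenvalues gives $\hat{\bo S}_0^{-1/2} = \bo I_p + \Op(T^{-1/2})$. Consequently both $\hat{\bo R}_\tau$ and $\hat{\bo H}_\tau$ equal $\bo D_\tau + \Op(T^{-1/2})$. As $q = d$, Lemma~\ref{lem:subspace} applies to $\hat{\bo Q} = \hat{\bo W}_q\hat{\bo W}_q^\top$ and yields
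\[
\bs\Delta := \hat{\bo S}_0^{-1/2}\hat{\bo Q} - \bo P = \Op(T^{-1/2}).
\]
Moreover, $\hat{\bo R}_\tau\bo P = (\hat{\bo R}_\tau - \bo D_\tau)\bo P = \Op(T^{-1/2})$. Therefore
\[
\hat{\bo Q}\hat{\bo H}_\tau\hat{\bo Q} = (\bo P + \bs\Delta)^\top\hat{\bo R}_\tau(\bo P + \bs\Delta) = \bo P\hat{\bo R}_\tau\bo P + \Op(T^{-1}).
\]
Since $\|\hat{\bo W}_q^\top\hat{\bo H}_\tau\hat{\bo W}_q\| = \|\hat{\bo Q}\hat{\bo H}_\tau\hat{\bo Q}\|$, Lemma~\ref{lem:moments}(ii) and the continuous mapping theorem give
\begin{align*}
T|\cT|r^2\,\hat m_q = \sum_{\tau\in\cT}\|\sqrt T\,\hat{\bo Q}\hat{\bo H}_\tau\hat{\bo Q}\|^2
&\rightsquigarrow \sum_{\tau\in\cT}\Big\|\frac{\bo Z_\tau + \bo Z_\tau^\top}{2}\Big\|^2 \\
&= \sum_{\tau\in\cT}\Big\{\sum_a Z_{\tau,aa}^2 + \sum_{a<b}\Big(\frac{Z_{\tau,ab} + Z_{\tau,ba}}{\sqrt2}\Big)^2\Big\}.
\end{align*}
The limit is a sum of $|\cT|r(r+1)/2$ squares of independent standard normal variables, and $r = p-q$.
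\end{proof}

\end{document}
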